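\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}

\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\e}{{\rm e}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\kp}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\LS}{{\rm LS}}

\begin{document}

\begin{center}
{\Large \bf Bounding the Hubble constant in\\[4pt] baby universe cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{18pt}

\begin{center}
{\bf Abstract}
\end{center}

\noindent
We extend the modified Friedmann equation of Ambj\o rn and Watabiki to a local
four-dimensional theory, derive its fluctuation equations, and determine $H_0$ from the CMB
acoustic peaks alone. For every non-increasing distribution of baby universe volumes we prove
that $H_0$, the distances, the age and the sub-horizon growth of structure lie between those of
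the $\Lam$CDM model and those of the original equation. For the central Planck parameters the
sharp range is $67.3<H_0\leq 76.7$ km\,s$^{-1}$Mpc$^{-1}$, and a solvable model without a
cosmological constant gives $73.4$. The disagreement of such values with the shape of the
supernova Hubble diagram remains.

\newpage

\section{Introduction}\label{intro}

In the model of Ambj\o rn and Watabiki \cite{aw1,aw2} the Universe absorbs baby universes, and
this process takes over the role of the cosmological constant. The result is a modified
Friedmann equation with one coupling constant $B$. In \cite{aw3} it was proposed that this
equation can reconcile the CMB value $H_0=67.27\pm0.60$ \cite{planck} with the local value, which
now stands at $73.50\pm0.81$ \cite{h0dn}.\footnote{$H_0$ is given in km\,s$^{-1}$Mpc$^{-1}$
throughout. Planck values refer to the TT,TE,EE+lowE fit.} There the local value was an input,
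used to fix $B$. The authors pointed out that a prediction from the CMB requires a theory of
four-dimensional fluctuations, which they did not have.

Later work left this gap open. Structure formation was studied in \cite{aw4} by dropping the
unknown terms of order $B$ from the fluctuation equation. Muralidharan and Cline \cite{mc} fitted
the background to CMB, BAO and supernova data, again without the fluctuations of the new term, and
found the equation of \cite{aw3} strongly disfavored. In \cite{aw5} the model was generalized to
an arbitrary distribution of baby universe volumes, and individual choices were examined in
\cite{aw5,mc,aw6}. The most recent of these articles lists the description of the absorption
within general relativity as an open problem. It has also not been known what the mechanism can
do to $H_0$ when the distribution is left free.

This article addresses both questions. We show that if the absorption is local and changes only
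the volume element, it has a unique four-dimensional Hamiltonian. This Hamiltonian has no new
propagating mode, and its fluctuation equations differ from those of general relativity by one
explicit factor. We then prove that, for given CMB acoustic peaks, all non-increasing
distributions lead to cosmologies between two extremes, the $\Lam$CDM model and the equation of
\cite{aw3}. The bounds are sharp and involve no expansion in the coupling constant.

Two ingredients have close precedents. The field equations we arrive at are those of a cuscuton
\cite{cus1,cus2}, a known theory with two gravitational degrees of freedom \cite{gg,vcdm}. What is
new is that baby universe absorption leads to this theory and fixes its potential. Further, the
response of $H_0$ and of the growth to a late change of the expansion rate has been calculated to
first order in that change \cite{hvz,ag} and for particular models \cite{ap}. Our comparison holds
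for changes of any size. In particular it removes the smallness assumption from the result of
\cite{hvz} that raising $H_0$ while lowering the growth requires $w$ to cross $-1$.

There are also problems we {\it do not address}. We do not derive the locality of the absorption,
or the size of the coupling, from the $W_3$ algebra of \cite{aw1}. We perform no likelihood
analysis, and all numbers below come from quoted data and series summed by hand. Finally, we do
not claim a model that fits all present data. We return to this in the Discussion.

\section{The modified Friedmann equations}\label{fried}

We take space to be a flat torus, as in \cite{aw3}, and write
\beq\label{2.1}
H^2=r+X,\qquad r:=\frac{\kp\rho}{3},\qquad \kp=8\pi G,
\eeq
where $\rho$ is the density of matter and radiation. The $\Lam$CDM model has $X=\Lam/3$. The
equation of \cite{aw2,aw3}, which we call the $B$-model, can be written as
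\beq\label{2.2}
r=H^2F(3F-2),\qquad B=H^3F^2(1-F),\qquad \tfrac23<F<1 .
\eeq
Both are special cases of the minisuperspace Hamiltonian of \cite{aw5},
\beq\label{2.3}
{\cal H}=N\,\frac{a^3}{\kp}\Big(-3s^2+3W(s)+\kp\rho\Big),
\eeq
where $-2s$ is the momentum conjugate to $a^3/\kp$. For $N=1$ its equations of motion are
\beq\label{2.4}
r=s^2-W(s),\qquad H=s-\tfrac12W'(s),\qquad \dot s=-\tfrac12\kp(\rho+P),
\eeq
with $P$ the pressure. The function $W$ is a Laplace transform,\footnote{In \cite{aw5} the
transform is written in Euclidean signature and then continued. We take \rf{2.5}, with $s>0$ and
constants absorbed in $\phi$ and $v$, as the definition on the expanding branch. Only \rf{2.6}
enters the proofs.}
\beq\label{2.5}
W(s)=\frac{\Lam}{3}+\int_0^\infty dv\;\phi(v)\,\e^{-sv},
\eeq
where $\phi(v)$ is the volume-weighted distribution of the absorbed universes. For $\Lam=0$ and
constant $\phi=2B$ we have $W=2B/s$, and \rf{2.4} becomes \rf{2.2} with $F=s/H$.

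Suppose that $\Lam\geq0$ and that $\phi\not\equiv0$ is non-negative and non-increasing. Then
\beq\label{2.6}
W>0,\qquad W''>0,\qquad (sW)''\leq0 .
\eeq
The first two inequalities are immediate. For the third, note that $\phi$ is a positive
superposition of step functions $\theta(v_0-v)$, $0<v_0\leq\infty$, each of which contributes the
concave function $1-\e^{-sv_0}$ to $sW$. We call a model {\it admissible} if $W$ is smooth and
satisfies \rf{2.6} for $s\geq s_\infty$, where $s_\infty>0$ is a zero of $r(s)$.

The self-consistent ``gcdt'' model of \cite{aw5,aw6} is admissible as well. In units where $B=1$
it has $r=(s-1)Q$, with $Q^2=s^2+2s+3$ and $s\geq1$, so that
\beq\label{2.7}
H=\frac{s^2+s+1}{Q},\qquad H'=\frac{(s+1)^3+3(s+1)-2}{Q^3}.
\eeq
We have $W>0$ because $s^4-r^2=4s-3$. We have $W''=2(1-H')>0$ because
$Q^6-[(s+1)^3+3(s+1)]^2=3(s+1)^2+8$. Finally, $(sW)''=6s-2sH'-4H\leq0$ is equivalent to
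$s^4+3s^3+6s^2+4s+2\geq sQ^3$, and the squares of the two sides differ by
$s^4+6s^3+13s^2+16s+4>0$.

Let us now derive two monotonicity properties of admissible models. By \rf{2.6}, $W'<0$. Hence
$H>s$, $X=W-sW'+W'^2/4>0$, and $dr/ds=2H>0$, so that $r$ can be used as a variable. From
\rf{2.4},
\beq\label{2.8}
\frac{dH^2}{dr}=\frac{dH}{ds}=1-\ep,\qquad \frac{dX}{dr}=-\ep<0,\qquad \ep:=\tfrac12W''.
\eeq
This is the first property: $X$ grows as the Universe expands.

For the second, use \rf{2.2} to {\it define} $F$ and an effective coupling $B_{\rm eff}$ for any
pair $(r,H)$ with $0<r<H^2$. Differentiating the two relations and eliminating $dF$ gives
\beq\label{2.9}
dB_{\rm eff}=\frac{HF}{2(3F-1)}\Big(F\,dH^2-(3F-2)\,dr\Big).
\eeq
At fixed $r$, $B_{\rm eff}$ is thus a strictly increasing function of $H$. A positive concave
function on a half-line cannot decrease, so
\beq\label{2.10}
0\leq(sW)'=3s^2-2sH-r .
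\eeq
The right-hand side is a quadratic polynomial in $s$ whose only positive root is $FH$. Therefore
$s\geq FH$. The condition $(sW)''\leq0$ reads $s\ep\leq2(H-s)$, and we obtain
\beq\label{2.11}
\ep\leq2\Big(\frac Hs-1\Big)\leq\frac{2(1-F)}{F}<1 .
\eeq
Inserting \rf{2.8} in \rf{2.9} now gives the second property,
\beq\label{2.12}
\frac{dB_{\rm eff}}{dr}=\frac{HF}{2(3F-1)}\Big(2(1-F)-F\ep\Big)\geq0 .
\eeq
{\it In an admissible model the effective cosmological constant $3X$ increases with time, while
the effective coupling $B_{\rm eff}$ never increases.}

Since $X=H^2(1-F)(1+3F)$, eq.\ \rf{2.11} also implies
\beq\label{2.13}
0<\frac{\ep\,r}{X}\leq\frac{2(3F-2)}{1+3F}<\frac12 .
\eeq
For dust the equation of state of the component $X$ is $w=-1-\ep r/X$. Thus $-3/2<w<-1$, and at
given $\Om_{\rm m}=r/H^2$ the $B$-model has the lowest $w$.

\section{From the Friedmann equation to fluctuations}\label{fluct}

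Let $h_{ij}$ be the spatial metric, $\pi^{ij}$ its momentum, $\pi$ the trace of the latter, and
$N$, $N^i$ the lapse and shift. We make two assumptions about the term ${\cal H}_{\rm abs}$ that
the absorption adds to the Hamiltonian constraint of general relativity:
\begin{itemize}
\item[(i)] It is a scalar density built from $h_{ij}$ and $\pi^{ij}$ at one point, without
derivatives.
\item[(ii)] The motion it generates changes the volume element but not the conformal geometry.
\end{itemize}
Assumption (ii) says that $\partial{\cal H}_{\rm abs}/\partial\pi^{ij}$ is proportional to
$h_{ij}$, so ${\cal H}_{\rm abs}$ does not depend on the traceless part of $\pi^{ij}$. By (i) it
is then $\sqrt h$ times a function of $\pi/\sqrt h$. The homogeneous limit \rf{2.3} fixes this
function, and leaves the single possibility
\beq\label{3.1}
{\cal H}_{\rm abs}=\frac3\kp\sqrt h\;W(s),\qquad s:=-\frac{\kp\,\pi}{3\sqrt h}.
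\eeq
We eliminate the traceless momenta and keep $s$ as an auxiliary field. The terms of the canonical
action containing $s$ are $N\sqrt h\,(-2sK+3s^2-3W)/\kp$, where $K$ is the trace of the extrinsic
curvature. Completing the square gives the Einstein--Hilbert and matter actions plus
\beq\label{3.2}
S_X=\frac3\kp\int dt\,d^3x\;N\sqrt h\,\Big[\big(s-\tfrac13K\big)^2-W(s)\Big].
\eeq

In the next steps $r$, $H$, $X$ and $\ep$ denote the functions of $s$ defined in the previous
Section, and $\xi:=H-s=-W'/2$. Variation of $s$ gives $K=3H(s)$. To vary the metric we use
$N\sqrt h\,K=\partial_t\sqrt h-\partial_i(\sqrt hN^i)$ and $\xi^2-W-2\xi H=-X$. After a partial
integration,
\beq\label{3.3}
\delta S_X=-\frac1\kp\int dt\,d^3x\,\Big[3X\,\delta(N\sqrt h)
+2N(\partial_n\xi)\,\delta\sqrt h-2\sqrt h\,\partial_i\xi\,\delta N^i\Big],
\eeq
where $\partial_n$ is the derivative along the unit normal. The Einstein equations therefore hold
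with an extra source, whose energy density, isotropic pressure and momentum density are
\beq\label{3.4}
\kp\rho_X=3X,\qquad \kp(\rho_X+P_X)=-2\,\partial_n\xi,\qquad \kp J_i=2\,\partial_i\xi .
\eeq
Matter is conserved, so by the Bianchi identity this source is conserved too. Its energy equation
is
\beq\label{3.5}
\partial_n\rho_X+K(\rho_X+P_X)+N^{-2}D_i(N^2J^i)=0 .
\eeq
The first two terms cancel, since $X'=2H\xi'$ and $K=3H$. We are left with $D_i(N^2D^i\xi)=0$.
Multiplying by $\xi$ and integrating over the torus shows that $\xi$ is constant in
space.\footnote{The same argument is used for Ho\v rava gravity in \cite{br}.} Since $W''>0$, so
is $s$. The slices thus have constant mean curvature, and the extra source is a perfect fluid at
rest on them, with uniform density and $\kp(\rho_X+P_X)=2\ep\dot s/N$. This is the stress tensor
of a cuscuton \cite{cus1} with potential $3X/\kp$ and with the reversed sign of the square-root
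term, the sign also used in \cite{bounce}.

The lapse is fixed by the Raychaudhuri equation
\beq\label{3.6}
\partial_nK=-\tfrac13K^2-\sigma_{ij}\sigma^{ij}+\frac{D^2N}{N}
-\frac\kp2\big(\rho+3P+\rho_X+3P_X\big).
\eeq
Here $\sigma_{ij}$ is the shear, and $\rho$ and $3P$ are the energy density and the trace of the
stress of matter on the slice. We insert \rf{3.4} and $\partial_nK=3(1-\ep)\dot s/N$. The terms
containing $\ep$ cancel, and
\beq\label{3.7}
\Big[-D^2+\sigma_{ij}\sigma^{ij}+3r(s)+\frac\kp2(\rho+3P)\Big]N=-3\dot s .
\eeq
For $r>0$ and $\rho+3P\geq0$ the operator is strictly positive. There is then a unique solution
$N$, and by the maximum principle it is positive when $\dot s<0$. The data on a slice are exactly
those of general relativity on a slice of constant mean curvature \cite{york}, with cosmological
constant $3X(s)$. There are therefore two local gravitational degrees of freedom, and $w<-1$ does
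not come with a ghost field.

We can now linearize. The extra fluid has no anisotropic stress and no vorticity, so the tensor
and vector equations keep their standard form. For the scalar modes we use the metric
$-(1+2\Phi)dt^2+a^2(1-2\Psi)d{\bf x}^2$ and velocity potentials defined by $u_i=\partial_iV$, with
$V$ for the total matter and $V_X$ for the normal to the slices. Set
\beq\label{3.8}
q:=k^2/a^2,\qquad \mu:=\tfrac12\kp(\rho+P).
\eeq
In the background $\dot H=-(1-\ep)\mu$ and $\kp(\rho_X+P_X)/2=-\ep\mu$. A quantity $f$ that is
constant on the slices has the perturbation $\delta f=-\dot fV_X$. For $f=\rho_X$ this gives
$\delta\rho_X-3H(\rho_X+P_X)V_X=0$, so the extra fluid drops out of the Poisson equation (see
\cite{weinberg} for the standard equations):
\beq\label{3.9}
-q\Psi=\frac\kp2\Big(\delta\rho-3H(\rho+P)V\Big).
\eeq
The same rule for $f=K$, which reproduces eq.\ (19) of \cite{cus2}, and the momentum constraint
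read
\beq\label{3.10}
-3(\dot\Psi+H\Phi)-qV_X=-3\dot HV_X,\qquad \dot\Psi+H\Phi=-\mu V+\ep\mu V_X .
\eeq
Together they give $(q+3\mu)V_X=3\mu V$, and hence
\beq\label{3.11}
\dot\Psi+H\Phi=-(1-m)\,\mu V,\qquad m:=\frac{3\mu\,\ep}{q+3\mu},\qquad 0<m<1 .
\eeq
{\it For any matter content, the factor $1-m$ is the only change in the linear equations.} The
Poisson equation, the equation for $\Phi-\Psi$ and the matter equations are those of general
relativity.

For dust we have $r=\omega/a^3$, where $\omega=\Om_{\rm m}H_0^2$ and $a(t_0)=1$. Define
$\Delta:=\delta\rho/\rho-3HV$ and $U:=k^2V$. Then $\Phi=\Psi=-3\omega\Delta/(2ak^2)$. In conformal
time $\eta$, eq.\ \rf{3.11} and the Euler equation $\dot V=-\Phi$ become
\beq\label{3.12}
\frac{d\Delta}{d\eta}=\frac{1-m}{a}\,U,\qquad \frac{dU}{d\eta}=\frac32\,\omega\,\Delta ,
\eeq
valid on all scales. We denote by $\Delta_\infty$ the solution for $k\to\infty$, where $m=0$. This
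is the approximation used in \cite{aw4}, and we can now bound its error.

Take common initial data with $\Delta>0$ and $0<f\leq1$, where $f:=d\ln\Delta_\infty/d\ln a$. The
growth rate obeys
\beq\label{3.13}
\frac{df}{d\ln a}=\tfrac32\Om_{\rm m}-f^2-\Big(2-\tfrac32\Om_{\rm m}(1-\ep)\Big)f ,
\eeq
with $\Om_{\rm m}=r/H^2$. The right-hand side is negative at $f=1$, so $f\leq1$ at all later
times. When \rf{3.12} is solved by iteration, every term is positive and increases with $(1-m)/a$.
Hence $\Delta\leq\Delta_\infty$. Next, $g=U/\Delta$ satisfies $dg/d\eta=3\omega/2-(1-m)g^2/a$, so
$g\geq g_\infty$ and $d\ln\Delta\geq(1-m)\,d\ln\Delta_\infty$. By \rf{2.13},
$m\leq9Xa^2/(4k^2)$, and $X$ increases with $a$. Integrating, we find
\beq\label{3.14}
\exp\Big(-\frac{9\,Xa^2}{8\,k^2}\Big)\leq\frac{\Delta}{\Delta_\infty}\leq1 .
\eeq
For $k\geq0.01\,h\,{\rm Mpc}^{-1}$, with $h=H_0/100$, the correction is at most about $0.1\%$ up
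to the present time.

\section{From CMB data to H$_{\rm\bf 0}$}\label{cmb}

Since $X$ increases with time, $X/r$ is at most a few times $10^{-9}$ at and before last
scattering, $z_\LS=1090$. By \rf{2.13} the same holds for $\ep$ and $m$. To this accuracy both the
background and the fluctuations at last scattering are those of the $\Lam$CDM model. The usual
geometric degeneracy \cite{eb} therefore applies. For a given optical depth, the unlensed acoustic
peaks depend on the late Universe only through the comoving distance
\beq\label{4.1}
D(z):=\int_0^z\frac{dz'}{H(z')}
\eeq
evaluated at $z_\LS$. We consequently compare models that have the same $r(a)$, the same
$D(z_\LS)$ and the same growing fluctuations ($\Delta>0$, $U\geq0$) at last scattering. These
conditions fix $\Lam$ in the $\Lam$CDM model and $B$ in the $B$-model, since $D(z_\LS)$ decreases
strictly with either constant. No local measurement is used.

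Consider first any two such expansion histories, and suppose that for some $z_c$
\beq\label{4.2}
H_1\geq H_2\quad{\rm for}\quad z<z_c,\qquad H_1\leq H_2\quad{\rm for}\quad z>z_c .
\eeq
The difference $D_1-D_2$ vanishes at $z=0$ and at $z=z_\LS$. It is non-increasing below $z_c$ and
non-decreasing above, so $D_1(z)\leq D_2(z)$ throughout. The conformal time since last scattering
is $\eta=D(z_\LS)-D(z)$. Model 1 thus reaches every redshift no earlier in $\eta$ than model 2,
which means that
\beq\label{4.3}
a_1(\eta)\leq a_2(\eta),\qquad 0\leq\eta\leq D(z_\LS),
\eeq
with equality at both ends. Since $t_0-t_\LS=\int a\,d\eta$, model 1 is not older than model 2.

For $m=0$ the model enters \rf{3.12} only through the coefficient $1/a(\eta)$.\footnote{Inside
the horizon this remains true when radiation is included in the background and treated as smooth.}
The iteration argument then gives $\Delta_{\infty,1}(\eta)\geq\Delta_{\infty,2}(\eta)$. As
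$\Delta_\infty$ increases with $\eta$, the inequality also holds at equal redshift. The potential
is proportional to $\Delta/a$, so its power spectra are ordered in the same way at equal $\eta$.
In linear theory and the Limber approximation the CMB lensing spectrum is \cite{lc}
\beq\label{4.4}
C_L=4\int_0^{\chi_*}d\chi\,\Big(\frac{\chi_*-\chi}{\chi_*\chi^2}\Big)^2
P_\Phi\big(k=L/\chi,\;\eta=\chi_*-\chi\big),\qquad \chi_*=D(z_\LS).
\eeq
The kernel is the same in the two models, so $C_{L,1}\geq C_{L,2}$ when $\Delta_\infty$ is used
for $\Delta$.

Now take an admissible model. The sign of $H-H_\Lam$ is that of $3X-\Lam$, which by \rf{2.8} is
strictly decreasing in $z$. It must change sign, or the distances to last scattering would differ.
Hence $H_0>H_0^\Lam$, and \rf{4.2} holds with $H_1=H$ and $H_2=H_\Lam$.

Similarly, the sign of $H-H_B$ is that of $B_{\rm eff}-B$, which by \rf{2.12} is non-decreasing in
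$z$. If $B_{\rm eff}\geq B$ at $z=0$, then $H\geq H_B$ everywhere, and equality of the distances
forces $H=H_B$. Otherwise $H_0<H_0^B$, and \rf{4.2} holds with $H_1=H_B$ and $H_2=H$.

We have proved the main result. {\it For given CMB acoustic peaks, every admissible model satisfies}
\beq\label{4.5}
H_0^\Lam<H_0\leq H_0^B,\qquad t_0^B\leq t_0\leq t_0^\Lam,
\eeq
\beq\label{4.6}
D^B(z)\leq D(z)\leq D^\Lam(z),\qquad
\Delta_\infty^\Lam(z)\leq\Delta_\infty(z)\leq\Delta_\infty^B(z)
\eeq
{\it for $0\leq z\leq z_\LS$, and $C_L^\Lam\leq C_L\leq C_L^B$ in the approximation just described.
The value $H_0^B$ is reached only by the expansion history of the $B$-model.}

To see that the bounds are sharp, and to evaluate them, we take $\Lam=0$ and
$\phi\propto v^{\gamma-1}$. Then $W=c\,s^{-\gamma}$, which is admissible for $0<\gamma\leq1$. The
$B$-model is $\gamma=1$, and $\gamma=0$ is the $\Lam$CDM model. With $\nu:=2+\gamma$ and
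$x:=c\,s^{-\nu}\in(0,1)$,
\beq\label{4.7}
r=s^2(1-x),\qquad H=s\Big(1+\frac{\gamma x}{2}\Big),\qquad \ep=\frac{\gamma(1+\gamma)}{2}\,x .
\eeq
At fixed $r$, $H$ increases strictly with $c$ and is continuous in $\gamma$. The distance to last
scattering thus fixes $c$ as a continuous function of $\gamma$, and {\it every value of $H_0$
allowed by \rf{4.5} is attained without a cosmological constant}. The assumption that $\phi$ is
non-increasing cannot be dropped. For $\gamma>1$ the inequality \rf{2.10} and the first two
inequalities in \rf{2.11} are reversed, and the same proof gives $H_0>H_0^B$.

For dust this family can be solved explicitly.\footnote{The bounds above include radiation, but
the numbers below do not. Only differences between models enter. These arise at $z$ of order a few,
where radiation makes up about $10^{-3}$ of the density.} We have $dt=-2\,ds/(3r)$ and
$a=(\omega/r)^{1/3}$. Expanding in $x$ and integrating from the present value of $s$ to infinity,
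the conformal age is
\beq\label{4.8}
\eta_0=\frac{2}{\sqrt\omega}\,(1-x_0)^{1/6}S,\qquad
S:=\sum_{j=0}^\infty\frac{(2/3)_j}{j!}\,\frac{x_0^j}{3\nu j+1},
\eeq
where $(b)_j$ is the rising factorial. In the same way
\beq\label{4.9}
t_0=\frac{2\sqrt{1-x_0}}{3\sqrt\omega}\sum_{j=0}^\infty\frac{x_0^j}{\nu j+1},\qquad
H_0=\sqrt\omega\;\frac{1+\gamma x_0/2}{\sqrt{1-x_0}} .
\eeq
With $s$ as the variable, \rf{3.12} for $m=0$ reads
$r\Delta''+\frac13r'\Delta'=\frac23\Delta$. The ansatz $\Delta\propto s^{-2/3}\sum_jd_jx^j$ gives
$\nu(j+1)(\nu j+\nu+\frac53)\,d_{j+1}=(\nu j+\frac23)(\nu j+1+\frac\nu3)\,d_j$. Normalized to
$\Delta_\infty=a$ at early times, the growing mode is therefore
\beq\label{4.10}
\frac{\Delta_\infty}{a}=(1-x)^{1/3}\;
{}_2F_1\Big(\frac{2}{3\nu},\,\frac13+\frac1\nu;\,1+\frac{5}{3\nu};\,x\Big).
\eeq
In all three series each term is less than $x_0$ times the preceding one, which bounds the
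remainders.

The Planck fit has $H_0^\Lam=67.27\pm0.60$ and $\Om_{\rm m}=0.3166\pm0.0084$ \cite{planck}. This
fixes $\omega$, and for $\gamma=0$ it gives $x_0=0.6834$ and $S=1.1019$. Equal distances to last
scattering then amount to the single equation
\beq\label{4.11}
(1-x_0)^{1/6}\,S=0.9097 .
\eeq
Its solutions are listed in Table \ref{tab1}.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|ccccccc}
$\gamma$ & $x_0$ & $S$ & $\Om_{\rm m}$ & $H_0$ & $w(t_0)$ & $t_0$ [Gyr] & $\Delta_\infty(t_0)$\\
\hline
$0$   & 0.6834 & 1.1019 & 0.317 & $67.3\pm0.6$ & $-1$    & 13.80 & 0.789\\
$1/2$ & 0.6278 & 1.0726 & 0.278 & $71.8\pm0.7$ & $-1.09$ & 13.70 & 0.795\\
$2/3$ & 0.6140 & 1.0661 & 0.266 & $73.4\pm0.7$ & $-1.12$ & 13.67 & 0.796\\
$1$   & 0.5915 & 1.0561 & 0.243 & $76.7\pm0.8$ & $-1.19$ & 13.62 & 0.799
\end{tabular}
\end{center}
\caption{{\small Models with the same CMB acoustic peaks. The first row is the $\Lam$CDM model
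and the last is the $B$-model. The errors follow from varying $H_0^\Lam$ and $\Om_{\rm m}$ by one
standard deviation in opposite directions, as they are correlated in the Planck fit.}}
\label{tab1}
\end{table}

For the central Planck parameters, all admissible models thus obey
\beq\label{4.12}
67.3<H_0\leq76.7,\qquad 13.62\ {\rm Gyr}\leq t_0\leq13.80\ {\rm Gyr},
\eeq
and their sub-horizon fluctuations today exceed those of the $\Lam$CDM model by at most $1.3\%$.

The last row is the prediction from the CMB that was asked for in \cite{aw3}. It lies $2.9\sigma$
{\it above} the local value.\footnote{The best fit $74.96$ found for this model in \cite{mc}
includes BAO and supernova data, and goes with a matter density larger than the Planck one.} If
one instead imposes $H_0=73.2$, as was done in \cite{aw3}, then $x_0=0.561$ and the left-hand side
of \rf{4.11} becomes $0.9169$. At the Planck densities the distance to last scattering is then
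$0.8\%$ too long, whereas the acoustic angle is known to $0.03\%$. The model with $\gamma=2/3$
reproduces the acoustic peaks and the local value together. We stress that $\gamma$ is an
additional parameter, and that we have no independent argument for this value.

\section{Discussion}

The result of \cite{aw3} concerned one Friedmann equation with $H_0$ as input. We have seen that
this equation is the extreme member of a large class. Every member has a consistent theory of
fluctuations and gives a higher $H_0$ than the $\Lam$CDM model for the same acoustic peaks, and the
largest possible increase is $14\%$. The errors in Table \ref{tab1} do not include the shifts of
the Planck parameters caused by the changes in lensing and at the lowest multipoles.
Eqs.\ \rf{2.4} and \rf{3.11} are all that a Boltzmann code needs in order to include them.

The same inequalities limit what the mechanism can achieve. By \rf{4.6} the present fluctuation
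amplitude is not equal to the $\Lam$CDM one, as was assumed in \cite{aw4}, but is at least as
large. A larger $H_0$ also reduces the radius $8h^{-1}$Mpc, which raises $\sigma_8$ further. In
addition, \rf{2.8} gives $w<-1$ for any $\phi\geq0$, monotonic or not. The crossing of $w=-1$
suggested by the DESI data \cite{desi} can therefore not come from a positive distribution in
\rf{2.5}. The functions tried in \cite{aw6} that do produce a crossing necessarily correspond to a
$\phi$ that is negative somewhere.

The comparison based on \rf{4.2} is not restricted to baby universes. It applies to any late dark
energy that is smooth inside the horizon and leaves $G$ and the matter sector unchanged. If such a
model has $H_0>H_0^\Lam$ and less growth than the $\Lam$CDM model at some redshift, \rf{4.2} must
fail. There are then redshifts $0<z_1<z_2$ with $X(0)>\Lam/3$, $X(z_1)<\Lam/3$ and
$X(z_2)>\Lam/3$. For positive $X$ this requires $w<-1$ at a lower redshift and $w>-1$ at a higher
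one, however large the deviation from $\Lam$CDM may be. A single crossing of the kind favored in
\cite{desi} has the opposite order, and cannot both raise $H_0$ and lower the growth.

Finally, the agreement of the two values of $H_0$ does not resolve the tension as a whole. Since
$X(z)<X(0)$, the diagnostic of \cite{om} satisfies, for dust and every $z>0$,
\beq\label{5.1}
\frac{H^2(z)/H_0^2-1}{(1+z)^3-1}<\frac{\omega}{H_0^2}.
\eeq
For $H_0=73.5$ the right-hand side is $0.265$. In the $\Lam$CDM model the left-hand side is the
constant $\Om_{\rm m}$, and the Pantheon+ supernovae give $0.334\pm0.018$ for it \cite{pantheon}.
The mismatch with supernovae found in \cite{mc} for the $B$-model is thus shared by every
admissible model that reaches the local value, in line with the general obstacles to late-time
solutions \cite{nogo}. Removing it would require physics beyond \rf{2.6}, for instance a change of
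the sound horizon. Whether the $W_3$ model can supply this, and whether it implies assumptions (i)
and (ii), are open questions.

\end{document}
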